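\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mt}{\tilde{M}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Closed orbits of a charge in a symmetric magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A magnetic flow on a closed Riemannian manifold has a closed orbit on almost every energy level, and the horocycle flow shows that a level can be missed. We determine the missed levels for two classes of systems of arbitrary dimension. The first consists of the systems whose universal cover has a non-trivial semisimple group of symmetries, with orbits of any codimension. The second consists of the locally homogeneous algebraic systems with finite Ma\~n\'e critical value. In both classes \emph{every} energy level carries a closed orbit, with one exception: the critical level of a compact complex hyperbolic manifold whose magnetic field is a multiple of the K\"ahler form. As a corollary, on an aspherical manifold whose fundamental group has no non-trivial normal abelian subgroup, any other magnetic system with a level free of closed orbits has a discrete symmetry group on the universal cover.
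\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold with universal cover $\Mt$ and fundamental group $\Gamma$, and let $\sigma$ be a closed $2$-form on $M$. We use the same letters for the lifts of $g$ and $\sigma$ to $\Mt$. A \emph{magnetic geodesic} is a solution of
\[
\ip{\nabla_t\dot\gamma}{\,\cdot\,}=\sigma(\dot\gamma,\,\cdot\,).
\]
These curves define the \emph{magnetic flow} on $TM$, which is Hamiltonian for a twisted symplectic form $\omega$ and preserves the levels $\Sigma_k=\{\frac12|v|^2=k\}$. We call a level with $k>0$ \emph{aperiodic} if it carries no closed orbit, contractible or not. The \emph{Ma\~n\'e critical value} $c(g,\sigma)$ is the infimum of $\frac12\|\theta\|_\infty^2$ over the primitives $\theta$ of $\sigma$ on $\Mt$, and is infinite if there is no bounded primitive.

The problem of deciding which levels are aperiodic goes back to Arnold and Novikov. Levels with $k>c(g,\sigma)$ are never aperiodic, and the aperiodic values of $k$ form a null set. This was proved by Contreras \cite{Con} for exact $\sigma$, by Osuna \cite{Osu} and Merry \cite{Mer} for weakly exact $\sigma$, and by Asselle and Benedetti \cite{AB} in general. Much less is known about a prescribed level. Exact systems on surfaces have no aperiodic levels \cite{CMP}. Neither do systems in a range of energies where a suitable curvature is positive \cite{BT,Ass}. Sufficiently low levels are never aperiodic; see \cite{GG,Ush,Ass} and, for arbitrary $\sigma$, the recent work of Assenza, Benedetti and Macarini \cite{ABM}.

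On the other hand aperiodic levels exist. Suppose that $(M,g)$ is K\"ahler with constant holomorphic sectional curvature $-\kappa^2<0$, and that $\sigma$ is $\beta\ne0$ times the K\"ahler form. Then $c(g,\sigma)=\beta^2/2\kappa^2$, and on this level every magnetic geodesic is a horocycle in a complex geodesic of $\Mt$ (see \cite{Ada} and \cite[Section 5.2]{CFP}). None of them closes up in $M$, since $\Gamma$ has no parabolic elements. We call this level a \emph{complex hyperbolic horocycle level}. For surfaces it is the example of Hedlund \cite{Hed}. Ginzburg \cite{Gin} singled it out as the only known aperiodic level of a magnetic flow, and Paternain \cite{Pat} characterized it among magnetic flows on surfaces by its Maslov index and Liouville action. The natural place to look for further examples is among systems with symmetry. Such systems have been analysed one geometry at a time: see \cite{BP} for Sol-manifolds, \cite{EGM,OS} for Heisenberg nilmanifolds, and \cite{CFP} for these and for quotients of $PSL(2,\R)$.

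In this paper we show that two large classes of symmetric systems contain no further examples. Let $\mathcal I$ denote the Lie group of isometries of $\Mt$ that preserve $\sigma$. It contains $\Gamma$ as a cocompact lattice.

We say that the system has a \emph{semisimple symmetry} if $\mathcal I$ has a non-trivial closed connected semisimple subgroup $S$ which is normalized by $\Gamma$ and in which $S\cap\Gamma$ is cocompact. This holds whenever the identity component $\mathcal I^0$ is non-trivial and semisimple. The orbits of $S$ may have any codimension.

We say that the system is \emph{algebraic} if $\mathcal I$ has a closed connected subgroup $G$ which is transitive on $\Mt$ and contains a finite index subgroup of $\Gamma$, and such that $\Ad(G)$ is the identity component of a real algebraic group.

\begin{thm}\label{thm:A}
Let $(M,g)$ be a closed connected Riemannian manifold and $\sigma$ a closed $2$-form on $M$.
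\begin{enumerate}
\item If the system has a semisimple symmetry, then every aperiodic level is a complex hyperbolic horocycle level.
\item If the system is algebraic and $c(g,\sigma)<\infty$, then every aperiodic level is a complex hyperbolic horocycle level.
\end{enumerate}
\end{thm}

No assumption is made on the dimension, the curvature or the energy, and in the first statement $\sigma$ need not be weakly exact. A K\"ahler form on a closed manifold is not exact, so in both classes the theorem of \cite{CMP} extends to all dimensions: \emph{if $\sigma$ is exact then every energy level carries a closed orbit.} For many manifolds the hypothesis of the first statement follows from the presence of any infinitesimal symmetry at all.

\begin{cor}\label{cor:B}
Suppose that $M$ is aspherical and that $\Gamma$ has no non-trivial normal abelian subgroup. Suppose that $\Mt$ has a non-zero Killing field preserving $\sigma$. Then every aperiodic level is a complex hyperbolic horocycle level.
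\end{cor}

\begin{rem*}
We do not settle the problem for systems without symmetry. Symmetry groups with an abelian normal subgroup of positive dimension are treated only as far as the theorem states. In particular we do not classify the homogeneous systems with $c(g,\sigma)=\infty$.
\end{rem*}

Here is an outline of the proof. The almost existence theorems lose a null set of energies because the action functional may fail the Palais--Smale condition. We use instead the classical observation that an extremum of a conserved momentum on an energy level is a relative equilibrium. Since the symmetry group is not compact, the momentum has no extrema, and we maximize conjugation invariant functions of it. There are two difficulties. The maximum may be a fixed point of the symmetry, and the direction of the relative equilibrium may be irrational.

For a semisimple group we maximize first the elliptic and then the hyperbolic part of the momentum. On an aperiodic level this leads to a fixed point, and a signature count at that point splits $\Mt$ as a warped product with a symmetric space. A resonance argument then eliminates everything except complex hyperbolic space. For a normal vector group we need an open set of directions of relative equilibria. We obtain it from a version of the Kempf--Ness function \cite{KN}, built from a convex function with corners along the singular strata.

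\section{Preliminaries}

\subsection*{The setup}

Fix $k>0$, put $s=\sqrt{2k}$, and let $\Sigma=\{|v|=s\}\subseteq T\Mt$. Let $X$ be the generator of the flow. The group $\mathcal I$ acts properly, so its stabilizers are compact, and a continuous $\Gamma$-invariant function on $\Sigma$ attains its maximum. Passing to a finite cover of $M$ changes neither the hypotheses nor the conclusion of Theorem \ref{thm:A}.

An element $\xi$ of the Lie algebra of $\mathcal I$ defines a Killing field $\xi(x)$ on $\Mt$, with lift $\xi^T$ to $T\Mt$. Choose $\varphi_\xi$ with $d\varphi_\xi=i_\xi\sigma$. Then
\[
\mu_\xi(x,v)=\ip{v}{\xi(x)}+\varphi_\xi(x)
\]
is a first integral whose Hamiltonian vector field is $\xi^T$. Its maximum on the fibre of $\Sigma$ over $x$ is
\[
h_\xi(x)=s|\xi(x)|+\varphi_\xi(x).
\]
We call $\xi$ \emph{periodic} if $\exp(T\xi)\in\Gamma$ for some $T>0$.

\begin{lem}\label{lem:re}
If $z$ is a critical point of $\mu_\xi|_\Sigma$ then $\xi^T(z)=\kappa X(z)$ for some $\kappa\in\R$. If $\kappa\neq0$ and $\xi$ is periodic then $\Sigma_k$ has a closed orbit. In particular this is so if $\xi$ is periodic and $h_\xi$ has a critical point $x$ with $\xi(x)\ne0$.
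\end{lem}
\begin{proof}
The first claim is the Lagrange multiplier rule. As $\xi^T$ commutes with $X$, for $\kappa\neq 0$ the orbit of $z$ is $t\mapsto\exp(t\xi/\kappa)z$. For the last claim take $z=(x,s\,\xi(x)/|\xi(x)|)$.
\end{proof}

\subsection*{Semisimple symmetries}

Let $S$ be a semisimple symmetry, with Lie algebra $\fr s$ and Killing form $B$. By Whitehead's lemmas there is a unique choice of the $\varphi_\xi$, linear in $\xi\in\fr s$, for which the map
\[
\mu:T\Mt\to\fr s,\qquad B(\mu,\xi)=\mu_\xi,
\]
is $S$-equivariant. By uniqueness $\mu$ is also $\Gamma$-equivariant.

\begin{lem}\label{lem:compact}
If $S$ has a compact factor then $\Sigma_k$ has a closed orbit.
\end{lem}
\begin{proof}
Let $\fr s_c$ be the sum of the compact simple ideals, and pick $0\neq\xi\in\fr s_c$ with $\exp\xi=1$. The group $\operatorname{Aut}(\fr s_c)$ is compact and $x\mapsto\max_\alpha h_{\alpha\xi}(x)$ is $\Gamma$-invariant. Hence for some automorphism $\alpha$ the function $h_{\xi'}$, $\xi'=\alpha\xi$, has a global maximum $x$. The element $\xi'$ is periodic. At a zero of $\xi'$ the function $\varphi_{\xi'}$ is critical, while $|\xi'|$ grows linearly in some direction. So $\xi'(x)\ne0$, and Lemma \ref{lem:re} applies.
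\end{proof}

For the rest of this section, and in Sections \ref{sec:mom} and \ref{sec:first}, we assume that $S$ has no compact factor. After passing to a finite cover we also assume that $\Gamma$ acts on $\fr s$ by inner automorphisms.

Every $A\in\fr s$ has a Jordan decomposition $A=A_e+A_h+A_n$ into commuting elliptic, hyperbolic and nilpotent parts. For elliptic $A$ we write $|A|^2=-B(A,A)$. Orthogonal complements in $\fr s$ are taken with respect to $B$. Isotropy algebras consist of elliptic elements.

The group $\Ad(S\cap\Gamma)$ is a lattice in $\Ad(S)$ with discrete normalizer, and $\Gamma$ contains a finite index subgroup of the centre of $S$ \cite[Chapter V]{Rag}. Prasad and Raghunathan \cite{PR} proved that every Cartan subgroup of $\Ad(S)$ has a conjugate which meets a given lattice in a cocompact subgroup. Together these facts give the following.

\begin{lem}\label{lem:PR}
Let $\fr t\oplus\fr a$ be a Cartan subalgebra of $\fr s$, with $\fr t$ elliptic and $\fr a$ hyperbolic. There are $u\in S$ and a lattice $\fr a_{\mathbb Z}\subseteq\fr a$ such that for every $\xi\in\fr a_{\mathbb Z}$ we have $u\exp(\xi+\tau)u^{-1}\in\Gamma$ for some $\tau\in\fr t$.
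\end{lem}

We will also use the symplectic cross-sections of Guillemin and Sternberg \cite{GS}. Let $\eta\in\fr s$ be elliptic, possibly zero, with centralizer $\fr z$. Let $N$ be a union of components of the zero set of $\eta$ in $\Mt$. Then $TN$ is a union of components of the zero set of $\eta^T$. So it is symplectic and invariant under the flow, and $\mu(TN)\subseteq\fr z$.

\begin{lem}\label{lem:cross}
Let $\fr r$ be the centralizer in $\fr z$ of a semisimple element of $\fr z$. Let $z\in\Sigma\cap TN$ be such that $\mu(z)\in\fr r$ and $\ad\mu(z)$ is invertible on $\fr r^\perp\cap\fr z$. Then near $z$ the set $Y=TN\cap\mu^{-1}(\fr r)$ is a symplectic submanifold, and $T_zY$ is the symplectic complement in $T_z(TN)$ of
\[
\mathcal O=\{A^T(z):A\in\fr r^\perp\cap\fr z\}.
\]
For $A\in\fr r$, the function $\mu_A|_{Y\cap\Sigma}$ is critical at $z$ if and only if $A^T(z)\in\R X(z)$.
\end{lem}
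\begin{proof}
By equivariance $d\mu$ maps $\mathcal O$ isomorphically onto $\fr r^\perp\cap\fr z$. So $Y$ is a submanifold and $T_zY$ is complementary to $\mathcal O$. Since $\omega(A^T,\cdot)=\pm d\mu_A$, the two spaces are $\omega$-orthogonal, and hence both are symplectic. Finally $X$ and $A^T$, $A\in\fr r$, are tangent to $Y$, so they are the Hamiltonian vector fields of the restrictions to $Y$ of the energy and of $\mu_A$.
\end{proof}

\subsection*{Short closed orbits}

The next lemma uses no symmetry. What matters is that the length is prescribed exactly, while the speed is only bounded.

\begin{lem}\label{lem:short}
Let $\sigma'\not\equiv0$ be a closed $2$-form on a closed Riemannian manifold. There is $C>0$ such that for every sufficiently small $\ell>0$ there is a closed magnetic geodesic of length $\ell$ and speed at most $C\ell$.
\end{lem}
\begin{proof}
Consider the $W^{1,2}$ loops $\gamma$ of period $1$ with $\int|\dot\gamma|^2\le\ell^2$. Let $\Phi(\gamma)$ be the integral of $\sigma'$ over a small spanning disc. The set of these loops is weakly compact and $\Phi$ is weakly continuous, so there is a maximizer $\gamma$. Comparison with a small circle, and the isoperimetric inequality, give $C_1^{-1}\ell^2\le\Phi(\gamma)\le C_1\ell^2$.

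Let $\zeta$ be the radial vector field of normal coordinates centred at $\gamma(0)$. Then
\[
d\Phi(\zeta)=\int\sigma'(\zeta,\dot\gamma)=2\Phi(\gamma)+O(\ell^3),\qquad
\int\ip{\nabla_t\zeta}{\dot\gamma}=(1+O(\ell^2))\int|\dot\gamma|^2 .
\]
Hence $d\Phi\ne0$, and the constraint is active and regular. The Lagrange multiplier $\lambda$ in
\[
\lambda\ip{\nabla_t\dot\gamma}{\cdot}=\sigma'(\dot\gamma,\cdot)
\]
satisfies $0<\lambda\le C$. So $\gamma$ is smooth with constant speed $\ell$, and $t\mapsto\gamma(\lambda t)$ is a magnetic geodesic of speed $\lambda\ell$.
\end{proof}

\section{The momentum of an aperiodic level}\label{sec:mom}

Throughout this section and the next, $\Sigma_k$ is aperiodic.

\subsection*{The elliptic part}

\begin{lem}\label{lem:ell}
There is a point $z_0\in\Sigma$ at which $|\mu_e|$ is maximal and such that $\eta:=\mu_e(z_0)$ satisfies $\eta^T(z_0)=0$.
\end{lem}
\begin{proof}
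Let $d=\dim\fr s$. For $A\in\fr s$ let $y(A)\in\R^d$ list the imaginary parts of the eigenvalues of $\ad A$ in decreasing order. The map $y$ is continuous and invariant under automorphisms, and $|y(A)|=|A_e|$. Let $y^0$ be the value of $y\circ\mu$ at a maximum of $|y\circ\mu|$ on $\Sigma$. We may assume $y^0\ne0$.

Consider vectors $c\in\R^d$ such that $c_{d+1-i}=-c_i$ for all $i$, and $c_i=c_j$ whenever $y^0_i=y^0_j$. Put $F_c=c\cdot y$. Near a point $A_0$ with $y(A_0)=y^0$ we have
\[
F_c(A)=\sum_a c_a\im\tr\big(\ad A|_{E_a(A)}\big).
\]
Here $a$ runs over the distinct entries of $y^0$, $c_a$ is the corresponding entry of $c$, and $E_a(A)$ is the sum of the generalized eigenspaces whose eigenvalues have imaginary part near $a$. So $F_c(A)$ is smooth in $(c,A)$ there. We need two facts about its $B$-gradient.

First, $\nabla F_{y^0}(A_0)=-(A_0)_e$. Indeed $F_{y^0}(A)=-B(A,(A_0)_e)$ for $A$ near $A_0$ in the centralizer of $(A_0)_e$. The orthogonal complement of this centralizer is tangent to the adjoint orbit of $A_0$, along which $F_{y^0}$ is constant.

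Second, if $c$ is rational then $\nabla F_c(A)$ is periodic. Suppose that $A$ is regular semisimple. On its Cartan subalgebra $F_c$ is locally $\sum_\alpha c_\alpha\im\alpha$, a sum over the roots with $c_{\bar\alpha}=-c_\alpha$. Hence $\nabla F_c(A)=-i\sum c_\alpha H_\alpha$, where $B(H_\alpha,\cdot)=\alpha$. The numbers $\beta(H_\alpha)$, for roots $\alpha,\beta$, are rational. So $\exp(T\ad\nabla F_c(A))=1$ for some $T>0$ depending only on $c$. By continuity this holds for all $A$ near $A_0$. Thus $\exp(T\nabla F_c(A))$ is central in $S$, and a power of it lies in $\Gamma$.

Now let $c\to y^0$ through rational vectors, and let $z_c$ maximize $F_c\circ\mu$ on $\Sigma$. After applying deck transformations and passing to a subsequence, $z_c\to z_0$. Then $y^0\cdot y(\mu(z_0))\geq|y^0|^2$, which forces $y(\mu(z_0))=y^0$. For $c$ near $y^0$ the point $z_c$ is therefore critical for $\mu_{\xi_c}|_\Sigma$, where $\xi_c=\nabla F_c(\mu(z_c))$ is periodic. By Lemma \ref{lem:re} and aperiodicity, $\xi_c^T(z_c)=0$. Since $\xi_c\to-\mu_e(z_0)$, the lemma follows.
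\end{proof}

Fix such an $\eta$, and let $\fr z$ be its centralizer. By maximality and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\mu_\eta(z)=B(\mu_e(z),\eta)\ge-|\eta|^2\qquad\text{for all }z\in\Sigma\cap\mu^{-1}(\fr z),
\end{equation}
with equality if and only if $\mu_e(z)=\eta$. Put
\[
N=\{x\in\Mt:\eta(x)=0,\ \varphi_\eta(x)=-|\eta|^2\},\qquad \Sigma_N=\Sigma\cap TN.
\]
Since $\varphi_\eta$ is locally constant on the zero set of $\eta$, the set $N$ is a union of components of that zero set. By \eqref{eq:cs},
\[
\Sigma_N=\{z\in\Sigma:\mu_e(z)=\eta,\ \eta^T(z)=0\}\neq\emptyset .
\]
If $\eta=0$ then $N=\Mt$.

\subsection*{The hyperbolic part}

\begin{lem}\label{lem:hyp}
For every $z\in\Sigma_N$ the element $\mu(z)-\eta$ is nilpotent.
\end{lem}
\begin{proof}
Let $\fr a\subseteq\fr z$ be a maximal abelian subspace of hyperbolic elements, and let $\fr a^+$ be a closed Weyl chamber for the restricted roots of $\fr z$. The centralizer of $\fr a$ in $\fr z$ is $\fr m\oplus\fr a$, where $\fr m$ is compact and contains $\eta$. If $\fr t\subseteq\fr m$ is maximal abelian then $\fr t\oplus\fr a$ is a Cartan subalgebra of $\fr s$.

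For $z\in\Sigma_N$ let $\lambda(z)\in\fr a^+$ be the element conjugate to $\mu_h(z)$ in $\fr z$. It depends continuously on $z$. Suppose that $\lambda\not\equiv0$. Then we can choose $\xi$ in the lattice $\fr a_{\mathbb Z}$ of Lemma \ref{lem:PR}, and in the interior of $\fr a^+$, such that $f:=B(\xi,\lambda)$ is positive somewhere.

The function $f$ attains its maximum. Indeed, $S\cdot\Sigma_N$ is the set of those $z\in\Sigma$ which are fixed by $\mu_e(z)$ and for which $\mu_e(z)$ is conjugate to $\eta$. It is $\Gamma$-invariant, and it is closed because $A\mapsto A_e$ is continuous on $\{y=y^0\}$. The centralizer of $\eta$ in $\Ad(S)$ is connected, so $f$ extends to a continuous function on $S\cdot\Sigma_N$ which depends only on the adjoint orbit of $\mu(z)$. This extension is $\Gamma$-invariant.

Let $z_1\in\Sigma_N$ be a maximum. We may assume that $\mu_h(z_1)=\lambda(z_1)$. Let $\fr r$ be the centralizer of $\lambda(z_1)$ in $\fr z$, and let $Y$ be the cross-section through $z_1$ given by Lemma \ref{lem:cross}. Let $\fr r'$ be the sum of the non-compact simple ideals of $\fr r$. Write $\xi=\xi_0+\xi'$, with $\xi_0$ central in $\fr r$ and $\xi'\in\fr a\cap\fr r'$ strictly dominant. For $z\in Y\cap\Sigma$ let $\mu'(z)$ be the component of $\mu(z)$ in $\fr r'$. It has no elliptic part, since $\eta$ is central in $\fr r$. Let $\lambda'(z)$ be the dominant element of $\fr a\cap\fr r'$ conjugate to its hyperbolic part. Then $\lambda'(z_1)=0$, and near $z_1$
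\begin{equation}\label{eq:kink}
f=\mu_{\xi_0}+B(\xi',\lambda')\ \ge\ \mu_{\xi_0}+c\sqrt{B(\mu',\mu')}
\end{equation}
for some $c>0$. In particular $\mu_{\xi_0}|_{Y\cap\Sigma}$ has a positive local maximum at $z_1$. So $\xi_0\neq0$, and $\xi_0^T(z_1)\in\R X(z_1)$. A non-zero hyperbolic element has no zeros, so $\xi_0^T(z_1)$ spans $\R X(z_1)$.

We claim that if $A\in\fr r'+\fr m$ and $\mu_A|_{Y\cap\Sigma}$ is critical at $z_1$, then $A^T(z_1)=0$. Indeed, by Lemma \ref{lem:cross} some element $A-\kappa\xi_0$ fixes $z_1$, and so is elliptic. Its component in the hyperbolic part of the centre of $\fr r$ is $-\kappa\xi_0$, whence $\kappa=0$.

Suppose that $\fr r'\ne0$. By the claim, the differential of $\mu'|_{Y\cap\Sigma}$ at $z_1$ has image $\fr l^\perp\cap\fr r'$, where $\fr l$ is the isotropy algebra of $z_1$ in $\fr r'$. The element $\mu'(z_1)$ is nilpotent. If it is non-zero then it does not lie in $\fr l$, and the image contains a vector $u$ with $B(\mu'(z_1),u)>0$. If it is zero we take $u$ in the image with $B(u,u)>0$. In either case, along a curve $z(\varepsilon)$ in $Y\cap\Sigma$ starting at $z_1$ on which $\mu'$ has initial velocity $u$, we have $B(\mu',\mu')\ge c'\varepsilon^2$ for small $\varepsilon>0$. On the other hand $\mu_{\xi_0}$ changes by $O(\varepsilon^2)$. By \eqref{eq:kink} this contradicts maximality.

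Thus $\fr r=\fr m\oplus\fr a$ and $\xi_0=\xi$. On $Y\cap\Sigma$ the $\fr m$-component of $\mu$ is $\mu_e=\eta$, which is constant. By the claim, $\fr m$ fixes $z_1$. The orbit of $z_1$ is $\exp(\R\xi)z_1$, and it is translated along itself by $\exp(\xi+\tau)$ for every $\tau\in\fr t$. By Lemma \ref{lem:PR} the orbit of $uz_1$ closes up in $TM$. This is a contradiction.
\end{proof}

\subsection*{The isotropy}

\begin{prop}\label{prop:iso}
Let $x$ lie in a component of $N$ of positive dimension. Then there is a Cartan decomposition $\fr s=\fr k\oplus\fr p$ such that the isotropy algebra $\fr l$ of $x$ equals $\fr k$. Moreover $T_x\Mt=T_xN+\fr p(x)$.
\end{prop}
\begin{proof}
Choose a Cartan decomposition with $\fr l\subseteq\fr k$. As $\eta\in\fr k$, both $\fr z$ and $\fr z^\perp$ are compatible with it.

We first show that $\fr k\cap\fr z\subseteq\fr l$. For $v\in T_xN$ write $\mu(x,v)-\eta=a+Lv$, where $L:T_xN\to\fr z$ is the linear map with $B(Lv,A)=\ip{v}{A(x)}$ for $A\in\fr z$. The image of $L$ is $(\fr l\cap\fr z)^\perp\cap\fr z$, which contains $\fr p\cap\fr z$. By Lemma \ref{lem:hyp}, $B(a+Lv,a+Lv)=0$ whenever $|v|=s$. Comparing $v$ with $-v$, we find that $B(Lv,Lv)=c|v|^2$ for a constant $c$. If $\fr p\cap\fr z\ne0$ then $c>0$. So $B$ is positive definite on the image of $L$, and $\fr l\cap\fr z=\fr k\cap\fr z$. If $\fr p\cap\fr z=0$ then $B$ is definite on $\fr z$. So $L=0$, and $\fr z\subseteq\fr l$.

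It remains to treat $\fr z^\perp$, and we may assume $\eta\ne0$. Let $\nu$ be the normal space of $N$ at $x$, and choose $z=(x,v)\in\Sigma_N$. The vector field $\eta^T$ vanishes at $z$. Let $\mathcal V\subseteq T_z(T\Mt)$ be the image of its linearization. This is a symplectic subspace of dimension $2\dim\nu$. It is tangent to $\Sigma$, since the differential of the energy is invariant. The Hessian $Q$ of $\mu_\eta$ at $z$ is non-degenerate on $\mathcal V$. The function $\mu_\eta$ is constant on $T_x\Mt$, so $Q$ vanishes on the vertical copy of $\nu$, which is a half-dimensional subspace of $\mathcal V$. Hence
\begin{equation}\label{eq:index}
\text{the negative index of }Q|_{\mathcal V}\text{ equals }\dim\nu .
\end{equation}

Apply Lemma \ref{lem:cross} to all of $T\Mt$, with $\fr r=\fr z$. It gives $Y=\mu^{-1}(\fr z)$ and a splitting $\mathcal V=\mathcal O\oplus(\mathcal V\cap T_zY)$. The summands are invariant under the linearization of $\eta^T$ and $\omega$-orthogonal, hence $Q$-orthogonal. By \eqref{eq:cs}, $Q\geq0$ on the second summand. On $\mathcal O\cong\fr z^\perp$ we have
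\[
Q(A)=B([A,[A,\mu(z)]],\eta)=-B([A,\mu(z)],[A,\eta]).
\]
This form remains non-degenerate when $\mu(z)$ is replaced by $\eta+t\mu_n(z)$, $0\leq t\leq1$. At $t=0$ it is positive on $\fr k\cap\fr z^\perp$ and negative on $\fr p\cap\fr z^\perp$. Comparing with \eqref{eq:index}, we obtain $\dim\nu=\dim(\fr p\cap\fr z^\perp)$.

The map $A\mapsto A(x)$ is $\eta$-equivariant, so it sends $\fr z^\perp$ into $\nu$. Its kernel lies in $\fr k$. Therefore it maps $\fr p\cap\fr z^\perp$ onto $\nu$, and its kernel on $\fr z^\perp$ is all of $\fr k\cap\fr z^\perp$. This proves both assertions.
\end{proof}

\section{Proof of the first statement of Theorem \ref{thm:A}}\label{sec:first}

\subsection*{The warped product}

By Proposition \ref{prop:iso}, the points whose isotropy algebra is conjugate to $\fr k$ fill a set with non-empty interior. So $\fr k$ is the principal isotropy algebra. Every isotropy algebra contains a conjugate of the principal one, and $\fr k$ is maximal among the compactly embedded subalgebras. Hence all isotropy algebras are conjugate to $\fr k$. In particular the connected subgroup $K$ with Lie algebra $\fr k$ is compact, and every orbit is a copy of the symmetric space $S/K=X_1\times\dots\times X_l$, with irreducible factors $X_j$.

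Each orbit contains exactly one point of the fixed set $P$ of $K$, so $\Mt=S/K\times P$. The representations of $K$ on the tangent spaces of the $X_j$ are irreducible, non-trivial and pairwise inequivalent. Consequently
\[
g=\sum_jr_j^2\,g_j+g_P,\qquad\sigma=\sum_jb_j\,\omega_j+\sigma_P ,
\]
where $r_j>0$ and $b_j$ are functions on $P$, and $g_j$ is an invariant metric on $X_j$. If $X_j$ is Hermitian then $\omega_j$ is its K\"ahler form. Otherwise the term is absent and we put $b_j=0$. Since $d\sigma=0$, the $b_j$ are constant. The group $\Gamma$ acts cocompactly on $P$ and preserves the $r_j$.

Every $b_j$ is non-zero. Suppose that $b_j=0$, and take $x\in N$ as in Proposition \ref{prop:iso}. Then $\varphi_\xi=0$ for $\xi$ in the $j$th simple ideal. So the $j$th component of $\mu(x,v)$ lies in $\fr p$, and it is non-zero when $v\neq0$ is tangent to $X_j$. Its elliptic part vanishes, so $\eta$ has no $j$th component, and $X_j$ is tangent to $N$ at $x$. Taking $v$ tangent to $X_j$ now contradicts Lemma \ref{lem:hyp}.

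So every $X_j$ is Hermitian, and $\fr k$ contains a Cartan subalgebra $\fr t_0$ of $\fr s$. Harish-Chandra's strongly orthogonal roots give a totally geodesic complex polydisc in $X_j$, whose dimension is the rank of $X_j$ \cite[Chapter VIII]{Hel}. We normalize $g_j$ so that its discs have curvature $-1$. Let $D_j$ be one of these discs, and $\alpha$ its root.

\subsection*{The warping is trivial}

Let $y\in P$ be a critical point of $r_j$, and put $r=r_j(y)$. The copy of $D_j$ over $y$ is totally geodesic and invariant under the Lorentz force. It has curvature $-1/r^2$, and the magnetic geodesics of speed $s$ in it have geodesic curvature $|b_j|/r^2s$.

If $|b_j|>rs$ then they are circles, which is excluded. If $|b_j|<rs$ then one of them is an orbit of $\exp(\R a)$, where $a$ is a hyperbolic element of the copy of $\fr{sl}(2,\R)$ attached to $\alpha$. The algebra $\fr t=\ker\alpha\subseteq\fr t_0$ fixes the disc pointwise, and $\fr t\oplus\R a$ is a Cartan subalgebra. By Lemma \ref{lem:PR} a translate of this magnetic geodesic closes up in $M$, which is also excluded.

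Applying this at a maximum and at a minimum of $r_j$, we see that $r_j$ is the constant $|b_j|/s$. Thus $\Mt$ is a Riemannian product. An elementary computation now shows that a magnetic geodesic in $D_j$ of speed $v\in(0,s)$ is a circle of period
\begin{equation}\label{eq:period}
\frac{2\pi r_j}{\sqrt{s^2-v^2}} .
\end{equation}

\subsection*{Resonances}

Suppose that $S/K$ has rank at least two. Then it contains a totally geodesic product $D\times D'$ of two discs as above, with scales $r$ and $r'$. Consider motion with speeds $v$ and $v'$ in the two factors, where $v^2+v'^2=s^2$. By \eqref{eq:period} the periods are $2\pi r/v'$ and $2\pi r'/v$. For suitable $v$ they are commensurable, and we get a closed orbit. Hence $S/K$ has rank one. It is therefore a complex hyperbolic space, with scale $r=r_1$.

Suppose that $\dim P>0$. The projection of $\Gamma$ to the isometry group of $S/K$ normalizes the lattice $S\cap\Gamma$, and so contains it with finite index. A finite cover of $M$ is therefore the product of a compact quotient of $S/K$ and a closed manifold $P'$ covered by $P$.

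If $\sigma_P\equiv0$, a closed geodesic of $P'$, which exists by the theorem of Lyusternik and Fet, gives a closed orbit. If $\sigma_P\not\equiv0$, Lemma \ref{lem:short} gives a closed magnetic geodesic in $P'$ of speed $w<s$ and length $\ell\in2\pi r\Q$. Its period is $\ell/w$. By \eqref{eq:period}, a circle in $D_1$ of speed $\sqrt{s^2-w^2}$ has period $2\pi r/w$. The two periods are commensurable, and again we get a closed orbit of energy $k$.

So $P$ is a point. Then $g$ has holomorphic sectional curvature $-\kappa^2$ with $\kappa=1/r$, the form $\sigma$ is $\beta=b_1/r^2$ times the K\"ahler form, and $s=|\beta|/\kappa$. Together with Lemma \ref{lem:compact}, this proves the first statement of Theorem \ref{thm:A}.\qed

\section{Critical points of a support function on orbits}

This section is independent of the preceding ones. Its result will supply relative equilibria in rational directions.

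\begin{prop}\label{prop:KN}
Let $W\neq0$ be a real vector space, and let $H\subseteq GL(W)$ be the identity component of a reductive real algebraic group. Suppose that the union of the closed $H$-orbits is dense in $W$. Let $E\subseteq W$ be a solid ellipsoid, with arbitrary centre. Then the set $\mathcal U$ of non-zero $\xi\in W^*$ for which the function
\[
H\to\R,\qquad h\mapsto\max_{q\in E}\xi(hq)
\]
has a critical point has non-empty interior.
\end{prop}

When $E$ contains the origin in its interior, the function is proper modulo the stabilizer of $\xi$ on closed orbits, and it has a minimum. In general it is unbounded in both directions.

Choose an inner product for which $H$ is stable under transposition, and identify $W^*$ with $W$. In this section $H=K\exp\fr p$ is the Cartan decomposition of $H$, with $\fr k$ skew and $\fr p$ symmetric. Let $U$ be the compact connected group with Lie algebra $\fr u=\fr k+i\fr p$, acting on $W_\C$, and let $H_\C$ be its complexification. We write $\ip{\cdot}{\cdot}$ for the real part of the Hermitian product. We use the following results of Richardson and Slodowy \cite{RS}.
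\begin{itemize}
\item The closure of an orbit $Hy$ contains a unique closed orbit, and this orbit contains $\lim_{t\to\infty}e^{tA}y$ for some $A\in\fr p$.
\item The space of closed orbits is Hausdorff. So if $y_j\to y$, $q_j\to q$ and $q_j\in Hy_j$, then $\overline{Hy}$ and $\overline{Hq}$ contain the same closed orbit.
\item If $Hy$ is closed then so is $H_\C y$.
\end{itemize}

\subsection*{A convex function with corners}

Let $dn$ denote the standard Gaussian measure on $W_\C$, and define
\[
\psi(y)=\int\max_{u\in U}\ip{n}{uy}\,dn,\qquad\Psi(y)=|y|^2+\psi(y),\qquad f(y)=\inf_{h\in H}\Psi(hy).
\]
The function $\psi$ is non-negative, convex and $U$-invariant. For $A\in\fr p$ the function $\zeta\mapsto\Psi(e^{\zeta A}y)$ on $\C$ is subharmonic and independent of $\im\zeta$. Hence $t\mapsto\Psi(e^{tA}y)$ is convex.

The function $f$ is upper semicontinuous, so it attains its maximum on $E$, say at $x$. The maximum is positive because $E$ meets a non-zero closed orbit. Choose $p\in\overline{Hx}$ with $\Psi(p)=f(x)$. Let $U_p$ be the stabilizer of $p$, and let $F\subseteq W_\C$ be its fixed subspace. Both are stable under complex conjugation. Put $F_\R=F\cap W$, and write $w^\perp$ for the component of $w$ orthogonal to $F$.

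\begin{lem}\label{lem:corner}
There are $\xi\in F_\R$ and $c>0$ such that:
\begin{enumerate}
\item $\ip{\xi}{p}>0$, and $\ip{\xi}{Ap}=0$ for all $A\in\fr k\oplus\fr p$;
\item $\ip{\xi}{A^2p}\le-2|Ap|^2$ for $A\in\fr k$, and $\ip{\xi}{A^2p}\ge2|Ap|^2$ for $A\in\fr p$;
\item for all $w\in W$ orthogonal to $\fr k\xi$,
\[
\Psi(p+w)\ge\Psi(p)+\ip{\xi}{w}+|w|^2+c|w^\perp| .
\]
\end{enumerate}
\end{lem}
\begin{proof}
For almost every $n$ the function $\ip{n}{\cdot}$ has a unique maximum $u_np$ on $Up$. The vector $n'=u_n^{-1}n$ is defined up to $U_p$ and is orthogonal to $\fr up$. The one-sided derivative of $\psi$ at $p$ in the direction $w$ is
\[
\int\max_{u\in U_p}\ip{n'}{uw}\,dn=\ip{\xi_0}{w}+\rho(w^\perp),\qquad
\rho(w^\perp)=\int\max_{u\in U_p}\ip{n'}{uw^\perp}\,dn ,
\]
where $\xi_0$ is the mean of the $F$-component of $n'$. By conjugation symmetry $\xi_0$ is real.

The $U_p$-average of $w^\perp$ is zero. So $\rho(w^\perp)\ge0$, with equality only if $w^\perp$ is orthogonal to $U_pn'$ for almost every $n$. For $n$ near $p$, the point $u_np$ is the point of $Up$ nearest to $n$. So these vectors $n'$ fill a neighbourhood of $p$ in $(\fr up)^\perp$. Hence $\rho(w^\perp)=0$ only if $w^\perp\in\fr up$.

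Put $\xi=2p+\xi_0$. Then $\xi\perp\fr up$ and $\ip{\xi}{p}=2|p|^2+\psi(p)>0$. By convexity,
\begin{equation}\label{eq:sub}
\Psi(p+w)\ge\Psi(p)+\ip{\xi}{w}+|w|^2+\rho(w^\perp)\qquad\text{for all }w\in W_\C .
\end{equation}
For $A\in\fr p$, the $U_p$-average $\bar A$ of $A$ lies in $\fr p$, and $\bar Ap$ is the $F$-component of $Ap$. The function $t\mapsto\Psi(e^{t\bar A}p)$ has a minimum at $0$, and its derivative there is $\ip{\xi}{\bar Ap}=\ip{\xi}{Ap}$. This proves (1).

For $A\in\fr u$ put $w=e^{tA}p-p$ in \eqref{eq:sub}. At second order in $t$ we obtain $\ip{\xi}{A^2p}\le-2|Ap|^2$. This proves (2). It also shows that the $U_p$-invariant subspace $(\fr u\xi)^\perp$ meets $\fr up$ trivially. So $\rho(w^\perp)\ge c|w^\perp|$ for $w\in(\fr u\xi)^\perp$. A real vector orthogonal to $\fr k\xi$ lies in this subspace, which proves (3).
\end{proof}

\subsection*{A generating function}

By part (2) of the lemma, the stabilizer of $p$ in the Lie algebra of $H$ is $\fr k_p\oplus\fr p_p$, the sum of its stabilizers in $\fr k$ and in $\fr p$. It annihilates $F$. Let $H_p^0$ be the corresponding connected group. For $\xi'\in F_\R$ and $y\in W$, the function $h\mapsto\ip{\xi'}{hy}$ descends to $H_p^0\backslash H$. We use the local coordinates $h=e^Ae^{A'}$, with $A$ and $A'$ in complements of $\fr k_p$ in $\fr k$ and of $\fr p_p$ in $\fr p$.

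For $(\xi',y)=(\xi,p)$ the identity is a non-degenerate critical point, and the function is strictly concave in $A$ and strictly convex in $A'$ near it. So for $(\xi',y)$ near $(\xi,p)$ there is a unique critical point nearby. Its critical value
\[
P_{\xi'}(y)=\min_{A'}\max_A\ip{\xi'}{e^Ae^{A'}y}
\]
is smooth in $(\xi',y)$, and is locally constant along the $H$-orbits. It is invariant under the stabilizer of $p$ in $K$, so it extends $K$-invariantly to a neighbourhood $\mathcal N$ of $Kp$. Moreover
\begin{equation}\label{eq:dP}
dP_{\xi'}(y)=\ip{\xi'}{h\,\cdot\,}\ \text{ for some }h\in H,\qquad dP_{\xi'}(y)\,y=P_{\xi'}(y)>0 .
\end{equation}
Write $P=P_\xi$.

For $y$ near $p$, let $A$ maximize $\ip{\xi}{e^Ay}$, and put $w=e^Ay-p$. Then $w\perp\fr k\xi$ and $\ip{\xi}{w}\ge P(y)-P(p)$. By part (3) of the lemma, for every $y\in\mathcal N$ there is therefore $w$ with $p+w\in Ky$ and
\begin{equation}\label{eq:main}
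\Psi(y)-\Psi(p)\ \ge\ P(y)-P(p)+|w|^2+c|w^\perp| .
\end{equation}

Let $\mathcal N_0$ be a much smaller open $K$-invariant neighbourhood of $Kp$. Suppose that $y\in\mathcal N_0$, $A\in\fr p$ and $\Psi(e^Ay)\le\sup_{\mathcal N_0}\Psi$. By convexity the same bound holds along the path $e^{tA}y$, $0\le t\le1$. As long as this path is in $\mathcal N$ the function $P$ is constant on it, and then \eqref{eq:main} keeps it close to $Kp$. So the path never leaves $\mathcal N$.

This has two consequences. First, each $P_{\xi'}$ extends from $\mathcal N_0$ to a smooth $H$-invariant function on the open set $\Omega=H\mathcal N_0$. The extension satisfies \eqref{eq:dP}, and $P_{\xi'}\to P$ uniformly on $\Omega$ as $\xi'\to\xi$. Second, for $q\in\Omega$ the infimum defining $f(q)$ may be taken over those points of $Hq\cap\mathcal N$ at which $P$ takes the value $P(q)$.

Now $x\in\Omega$, $P(x)=P(p)$, and $f\le f(x)=\Psi(p)$ on $E$. So \eqref{eq:main} gives
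\begin{equation}\label{eq:pinch}
\inf\{|w|^2+c|w^\perp|:p+w\in Hq\}\ \le\ P(x)-P(q)\qquad\text{for all }q\in E\cap\Omega .
\end{equation}
In particular $x$ maximizes $P$ on $E\cap\Omega$. By \eqref{eq:dP}, $x$ lies on $\partial E$, and the ray through $x$ is transverse to $\partial E$.

\subsection*{The maximum is not singular}

\begin{lem}\label{lem:dense}
The set $H_\C F$ is Zariski dense in $W_\C$.
\end{lem}
\begin{proof}
Suppose not. The closed $H_\C$-orbits are Zariski dense, so one of them is disjoint from the Zariski closure of $H_\C F$. Invariant polynomials separate disjoint closed invariant sets. Hence there is a homogeneous invariant polynomial $\Delta\ne0$ which vanishes on $F$. Let $d\ge1$ be its order of vanishing at $p$. For small $w$,
\[
|\Delta(p+w)|\le C|w|^{d-1}|w^\perp| .
\]
For $q\in\partial E$ at a small distance $\delta$ from $x$ we have $P(x)-P(q)=O(\delta^2)$. By \eqref{eq:pinch} the orbit of $q$ contains a point $p+w$ with $|w|=O(\delta)$ and $|w^\perp|=O(\delta^2)$. Hence $\Delta(q)=O(\delta^{d+1})$. By homogeneity and transversality, $\Delta$ vanishes to order at least $d+1$ at $x$. But the order of vanishing is $H$-invariant and upper semicontinuous, and $p\in\overline{Hx}$. This is a contradiction.
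\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:KN}]
We first show that for small $\varepsilon>0$ the set
\[
E_\varepsilon=\{q\in E\cap\Omega:P(q)\ge P(x)-\varepsilon\}
\]
is compact. Let $q_j\in E_\varepsilon$ converge to $q\in E$. By \eqref{eq:pinch} there are $y_j\in Hq_j$ with $|y_j-p|^2\le2\varepsilon$, and we may assume that $y_j\to y$. The closed orbit in $\overline{Hq}$ contains a point $y_\infty=\lim_{t\to\infty} e^{tA}y$ with $A\in\fr p$. Along this ray $\Psi$ is convex and bounded, hence non-increasing. As above, \eqref{eq:main} shows that $y_\infty\in\mathcal N_0$ if $\varepsilon$ is small. Thus $Hq$ meets $\mathcal N_0$, so $q\in\Omega$, and then $q\in E_\varepsilon$.

Let $\xi'\in F_\R$ be so close to $\xi$ that $|P_{\xi'}-P|<\varepsilon/3$ on $\Omega$. Then $P_{\xi'}$ attains its maximum over $E\cap\Omega$, say at $q$. By \eqref{eq:dP}, $dP_{\xi'}(q)=\ip{\xi'}{h\,\cdot\,}$ for some $h\in H$, and this covector is an outer normal to $E$ at $q$. By invariance of $P_{\xi'}$ it annihilates $Aq$ for all $A\in\fr k\oplus\fr p$. The support function of $E$ is smooth away from $0$, with gradient $q$ at this covector. So $h$ is a critical point of $h\mapsto\max_E\ip{\xi'}{h\,\cdot\,}$.

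We have shown that $\mathcal U$ contains a non-empty open subset of $F_\R$. The set $\mathcal U$ is $H$-invariant. By Lemma \ref{lem:dense} the analytic map $H\times F_\R\to W$ is a submersion on an open dense set. Hence $\mathcal U$ has non-empty interior.
\end{proof}

\section{Proofs of the second statement of Theorem \ref{thm:A} and of Corollary \ref{cor:B}}

We need one more fact about lattices. Let $G$ be a connected Lie group with no non-trivial compact connected normal subgroup. Then every lattice in $G$ meets the nilradical in a lattice (Mostow \cite{Mos}; see \cite{Gen} for a careful account). In this case the nilradical is simply connected, and the lattice also meets its centre in a lattice \cite[Chapter II]{Rag}.

\subsection*{Proof of the second statement of Theorem \ref{thm:A}}

Pass to a finite cover, so that $\Gamma\subseteq G$. If $G$ is semisimple, or has a non-trivial compact connected semisimple normal subgroup, then the first statement applies. We show that in all other cases $\Sigma_k$ has a closed orbit.

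If $G$ has a non-trivial normal torus, which is then central, let $V$ be its Lie algebra. Otherwise let $V\ne0$ be the Lie algebra of the centre of the nilradical. In both cases $V$ is an abelian ideal, and $\Lambda=\{\xi\in V:\exp\xi\in\Gamma\}$ is a $\Gamma$-invariant lattice in $V$. A non-zero $\xi\in V$ has no zeros in $\Mt$. In the first case this is because $\xi$ is central and $G$ is transitive, and in the second because stabilizers are compact.

Let $H$ be the image of $G$ in $GL(V^*)$. The unipotent radical of $\Ad(G)$ comes from the nilradical, which acts trivially on $V$. So $H$ is the identity component of a reductive algebraic group. A point of $V^*$ which is rational with respect to $\Lambda$ has a discrete $\Gamma$-orbit. As $\Gamma$ is cocompact in $G$, its $H$-orbit is closed. So the closed orbits are dense.

Next we choose the functions $\varphi_\xi$, $\xi\in V$, equivariantly. This is the only place where $c(g,\sigma)<\infty$ is used. Let $\theta$ be a bounded primitive of $\sigma$. Let $\theta_R$ be the average of $(\exp a)^*\theta$ over the ball $|a|\le R$ in $V$. Then $d\theta_R=\sigma$ and $\|\theta_R\|_\infty\le\|\theta\|_\infty$. For $\xi\in V$,
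\[
d\big(\varphi_\xi+\theta_R(\xi)\big)=L_\xi\theta_R=O(1/R)\quad\text{uniformly on }\Mt .
\]
Let $R\to\infty$ along a sequence for which $\theta_R$ converges at one point. We obtain a linear choice $\xi\mapsto\varphi_\xi$ with
\[
|\varphi_\xi(x)|\le\|\theta\|_\infty\,|\xi(x)|\qquad\text{for all }x\in\Mt,\ \xi\in V .
\]
The linear choices form an affine space over $V^*$, on which $G$ acts affinely. Those satisfying this inequality form a non-empty compact convex $G$-invariant subset. Its centroid is fixed by $G$, and defines a $G$-equivariant map $\mu:T\Mt\to V^*$.

Fix $x_0\in\Mt$. The image under $\mu$ of the ball $\{|v|\le s\}\subseteq T_{x_0}\Mt$ is a solid ellipsoid $E\subseteq V^*$. For $u\in G$ and $\xi\in V$,
\[
h_\xi(ux_0)=\max_{q\in E}\,(uq)(\xi).
\]
By Proposition \ref{prop:KN}, $h_\xi$ has a critical point for all $\xi$ in a non-empty open subset of $V$. This subset contains a non-zero rational multiple of an element of $\Lambda$, which is periodic. By Lemma \ref{lem:re}, $\Sigma_k$ has a closed orbit.\qed

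\subsection*{Proof of Corollary \ref{cor:B}}

The group $G=\mathcal I^0$ is non-trivial. It is open in $\mathcal I$, so $G\cap\Gamma$ is cocompact in $G$. We show that the system has a semisimple symmetry, following an argument of Farb and Weinberger \cite{FW}.

If $G$ has a non-trivial compact connected semisimple normal subgroup, the maximal one is a semisimple symmetry. Suppose that the maximal normal torus of $G$ is non-trivial. Its subgroup of elements of order at most two is normalized by $\Gamma$. By Smith theory the fixed set of this subgroup is a proper submanifold of $\Mt$ which is acyclic mod $2$. Its quotient by $\Gamma$ is a closed manifold of dimension less than $\dim M$ with the mod $2$ homology of $M$, which is impossible.

In the remaining case $G$ has no non-trivial compact connected normal subgroup. Then $\Gamma$ meets the centre of the nilradical of $G$ in a lattice. This lattice is a normal abelian subgroup of $\Gamma$, so it is trivial, and $G$ is semisimple. The first statement of Theorem \ref{thm:A} now applies.\qed

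\end{document}
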